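\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\title{On Renormalization by the Choice of the Cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Def]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ks}{k\!\!\!/}
\newcommand{\RB}{R^{\mathrm{BPHZ}}}

\begin{document}
\maketitle

\begin{abstract}
We construct smooth momentum cutoffs of the propagators for which all Feynman
integrals of a massive Euclidean field theory converge without counterterms.
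One sequence of cutoffs serves all loop orders and all local interactions. It
differs from a standard cutoff by an arbitrarily small complex tail, and the
limits are the BPHZ amplitudes. In massive quantum electrodynamics the limits
satisfy the Ward identities to all orders. For scalar fields we determine which
renormalization schemes arise from cutoffs in this way; minimal subtraction is
one of them. In four-dimensional $\phi^4$ theory, real cutoffs suffice to remove
the power divergences at all orders, but they cannot remove the logarithmic ones.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}
The ultraviolet divergences of perturbative quantum field theory are
customarily treated in two steps. One first regularizes the loop integrals, for
example by a momentum cutoff, by auxiliary masses~\cite{PV} or by continuation in
the dimension~\cite{tHV}. One then subtracts counterterms, which diverge when the
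regularization is removed. That this works to all orders is the theorem of
Bogoliubov, Parasiuk, Hepp and Zimmermann (BPHZ)~\cite{BP, He, Z}; a proof by flow
equations is due to Polchinski~\cite{P}. How much is left for the second step
depends on the first. Dimensional regularization produces no power divergences
and respects gauge invariance, but it leaves the physical dimension, and its poles
must still be subtracted. An ordinary momentum cutoff stays in the physical
dimension, but it produces power divergences and violates the Ward identities.

Padilla and Smith~\cite{PS1} asked how much can be gained from the \emph{shape} of
a smooth cutoff. In Tao's treatment of divergent series~\cite{T}, each divergent
term is multiplied by a moment of the cutoff function. Padilla and Smith call a
regulator \emph{enhanced} if such moments vanish. They show that enhanced regulators
remove the power divergences of one-loop integrals, and they relate them to gauge
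invariance at one loop (see also~\cite{PS2, SG}). Higher loops are left open
in~\cite{PS1}. The logarithmic divergences are untouched by these regulators,
and indeed no cutoff of fixed profile can remove them (see~\cite{PS1, LV}). We are
thus faced with the following problem. Is there a smooth cutoff, the same for all
graphs, which removes the divergences at \emph{every} loop order? If so, can the
limit be gauge invariant?

In this paper we answer the first question affirmatively for all massive local
theories, and the second for massive quantum electrodynamics. Since a graph with
several loops has no distinguished loop momenta, we put the cutoff on the
propagators. We let its profile depend on the cutoff scale, but only through an
arbitrarily small tail. If the tail may be complex, then all divergences can be
removed, the logarithmic ones included. The unsubtracted integrals then converge
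to the BPHZ amplitudes (Theorem~\ref{thm1} and Corollary~\ref{corqed}).

Our analysis also answers two related questions. For scalar fields, we characterize
the renormalization schemes which are limits of such cutoffs. It follows that
dimensional regularization with minimal subtraction is, graph by graph, a limit of
unsubtracted integrals in the physical dimension (Theorem~\ref{thm2}). Moreover, we
show what can be done with real cutoffs in $\phi^4$ theory: they remove the power
divergences at all orders, but never the logarithmic ones (Theorem~\ref{thm3}).

Several earlier constructions point in the same direction. Ho and Tian~\cite{HT}
obtain finite scalar graphs from an infinite sum of propagators which is defined by
analytic continuation. Baldazzi, Percacci and Zambelli~\cite{BPZ} reproduce minimal
subtraction up to two loops by a ``pseudo-regulator'' in the functional
renormalization group. The device of small regularization tails on several scales
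is due to Finster~\cite{F}, who uses it to cancel the singular moments of a
particular nonlinear expression in the kernel of the Dirac sea. Hairer and
Sch\"onbauer~\cite{HS} generate renormalization constants of stochastic partial
differential equations by small oscillations of the noise.

The difficulty in our problem is that the conditions on the cutoff are polynomial
equations of unbounded degree, with unknown relations among them. We solve them
without computing any graph and without knowing these relations. The proofs are
self-contained, apart from textbook theorems and classical properties of the BPHZ
and minimal subtraction schemes, which we state where they are used.

\section{Preliminaries, Statement of the Main Results} \label{sec2}
We first fix the notation for graphs and counterterms and then state our results.

\subsection{Propagators and Feynman Integrals}
We work in Euclidean momentum space~$\R^d$. Let~$A$ be a finite set of line types,
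and assign to each $a \in A$ an integer $\delta_a \leq -1$. For smooth
$D : \R^d \to \C^A$ we set
\[ \|D\|_r \;=\; \max_{a \in A,\; |\alpha| \leq r}\; \sup_k\;
(1+|k|)^{|\alpha| - \delta_a}\, |\partial^\alpha D_a(k)| \:. \]
A \emph{propagator} is a function~$\Delta$ with $\|\Delta\|_r < \infty$ for all~$r$.
The basic example is $\Delta(k) = (k^2+m^2)^{-1}$ with $m>0$ and $\delta=-2$.
For fields with spin, each matrix element of the propagator is a line type.

We fix a real, smooth, radial function~$\chi$ which equals one for $|k| \leq 1$ and
vanishes for $|k| \geq 2$, and we set $\chi_n(k) = \chi(k/n)$. The symmetries
which the regularization should keep are encoded in a complex subspace
$\T \subset C^\infty_0(\R^d, \C^A)$. We assume that~$\T$ contains the
functions~$\chi_n \Delta$ and that it is invariant under multiplication by smooth
radial functions and under the dilations
\[ f^M_a(k) \;=\; M^{\delta_a}\, f_a(k/M) \:, \qquad M>0 \:. \]
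For a scalar field one may take the radial functions, or the even functions.

\begin{Def} \label{defadm}
An {\bf admissible regularization} is a sequence $D_n = \chi_n \Delta + \tau_n$
whose {\bf tails} $\tau_n \in \T$ vanish for $|k| \leq n$ and satisfy
$\|\tau_n\|_n < 1/n$.
\end{Def}
\noindent
For a scalar field this means that $D_n = \eta_n \Delta$, where the cutoff
function~$\eta_n$ is smooth, has compact support and equals one for $|k| \leq n$.
Moreover, $\eta_n - \chi_n$ tends to zero uniformly, and so does
$(1+|k|)^{|\alpha|}\, \partial^\alpha (\eta_n - \chi_n)$ for every~$\alpha$.

A \emph{graph}~$G$ is a finite set of oriented lines together with their end
points. It may be disconnected and may have multiple lines and self-loops. We write
$|G|$ for the number of lines; a \emph{subgraph} is any subset of the lines. Each
line~$e$ carries a type~$a_e$ and a multi-index~$\beta_e$, and we set
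\[ D_e(k) \;=\; k^{\beta_e}\, D_{a_e}(k) \:, \qquad
\delta_e \;=\; \delta_{a_e} + |\beta_e| \:. \]
Let~$\partial$ be the incidence map of~$G$. We denote by
$L_G = \ker \partial \subset \R^G$ the cycle space and by
$P_G = \partial\big( (\R^d)^G \big)$ the space of external momenta. Thus an element
of~$P_G$ assigns momenta to the vertices, with sum zero on each component. For
$D \in C^\infty_0$, the \emph{Feynman integral} is the smooth function
\[ I_G(D)(p) \;=\; \int_{\partial k = p}\; \prod_{e \in G} D_e(k_e) \:,
\qquad p \in P_G \:. \]
Here the measure is the product of $d^dk_e/(2\pi)^d$ over the lines outside a
spanning forest, and $I_\emptyset=1$. Every amputated diagram of a theory with
local polynomial vertices is a linear combination of such integrals, with
coefficients polynomial in the external momenta. The \emph{degree of divergence}
\[ \omega(G) \;=\; d\, \dim L_G + \sum_{e \in G} \delta_e \]
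governs the scaling,
\begin{equation} \label{scal}
I_G(t f^M)(p) \;=\; t^{|G|}\, M^{\omega(G)}\, I_G(f)(p/M) \:, \qquad t \in \C \:.
\end{equation}
We write $T_G F$ for the Taylor polynomial of order~$\omega(G)$ at $p=0$ of a
function~$F$ on~$P_G$; it is zero if $\omega(G)<0$. The coefficients of
$T_G\, I_G(D)$ are called the \emph{moments} of~$D$. They take the place of the
one-loop moments of~\cite{T, PS1}. Convergence of functions on~$P_G$ will always
mean locally uniform convergence with all derivatives.

\subsection{Counterterms, the BPHZ Amplitudes}
For a subgraph $H \subset G$ and a smooth function~$F$ on~$P_H$, we let
\[ \la D, F \ra_{G/H}(p) \;=\; \int \prod_{e \in G \setminus H} D_e(k_e)\;
F(p - \partial k) \]
be the integral in which~$H$ is replaced by the vertex function~$F$. It extends over
all $k \in (\R^d)^{G \setminus H}$ with $p - \partial k \in P_H$, that is, over the
loop momenta of the contracted graph~$G/H$. By multilinearity and Fubini's theorem,
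\begin{equation} \label{split}
I_G(D + D') \;=\; \sum_{H \subset G} \la D, I_H(D') \ra_{G/H} \:.
\end{equation}

A \emph{family of counterterms}~$c$ assigns to each graph a polynomial~$c_G$
on~$P_G$ with $c_G = T_G\, c_G$, where $c_\emptyset=1$. The subtracted integrals are
\[ J_G(D,c) \;=\; \sum_{H \subset G} \la D, c_H \ra_{G/H} \:. \]
The \emph{trivial} family, $c_G=0$ for $G \neq \emptyset$, gives $J_G = I_G$.

The \emph{BPHZ counterterms} $c(D)$ are defined recursively. They are multiplicative
over connected components and vanish for graphs with a bridge. For a connected graph
without bridges,
\begin{equation} \label{rec}
c_G(D) \;=\; -T_G \sum_{H \subsetneq G} \la D, c_H(D) \ra_{G/H} \:.
\end{equation}
We then have
\begin{equation} \label{norm}
T_G\, J_G\big(D, c(D)\big) \;=\; 0 \qquad \text{for every $G \neq \emptyset$} \:.
\end{equation}
For connected graphs without bridges this is~\eqref{rec}. For a single bridge it
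holds because $|\beta_e| > \delta_e$. In general, $J_G$ is a product of factors of
these two kinds, and their degrees of divergence add up to~$\omega(G)$. The
\emph{BPHZ amplitudes} are the limits
\[ \RB_G \;=\; \lim_{n \to \infty} J_G\big( \chi_n \Delta,\, c(\chi_n \Delta) \big)\:. \]
Their existence is classical, and it also follows from Proposition~\ref{prpflow} below.

\subsection{Statement of the Main Results}
Our first result says that the counterterms can be omitted.

\begin{Thm} \label{thm1}
For any~$d$, $\Delta$ and~$\T$ as above, there is an admissible
regularization~$(D_n)$ such that every nonempty graph~$G$ has the following properties:
\begin{itemize}
\item[(1)] For all sufficiently large~$n$, we have $T_G\, I_G(D_n)=0$ and $c_G(D_n)=0$.
\item[(2)] $\displaystyle \lim_{n \to \infty} I_G(D_n) = \RB_G$.
\end{itemize}
\end{Thm}
\noindent
The regularization depends only on the free theory. It is the same for all
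interactions, renormalizable or not, and for all values of the coupling constants.

\begin{Cor} \label{corqed}
Consider four-dimensional quantum electrodynamics in Feynman gauge, with electron
mass $m>0$ and photon mass $\mu>0$. There are radial functions
$\eta^1_n, \eta^2_n, \eta^3_n \in C^\infty_0(\R^4, \C)$, equal to one for
$|k| \leq n$, such that with the propagators
\[ \frac{-i \ks\, \eta^1_n(k) + m\, \eta^2_n(k)}{k^2+m^2} \qquad \text{and} \qquad
\frac{\delta_{\nu \lambda}\, \eta^3_n(k)}{k^2+\mu^2} \]
and with no counterterms, every diagram converges as $n \to \infty$. The limits
satisfy the Ward identities to all orders.
\end{Cor}

We next ask which other schemes can be reached. We take $\Delta=(k^2+m^2)^{-1}$, let
$\T$ be the space of even functions, and consider \emph{scalar graphs}, meaning
that all $\beta_e=0$. A \emph{renormalization} is a family of functions
\[ R_G \;=\; \lim_{n \to \infty} J_G(\chi_n \Delta,\, c_n) \:, \]
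where the~$c_n$ are any families of counterterms for which these limits exist.
Writing $p = \partial q$, we may regard a function on~$P_G$ as a function of
$q \in (\R^d)^G$ which is invariant under translations by $L_G \otimes \R^d$.

\begin{Def} \label{defint}
A family of functions~$F_G$ on~$P_G$ is {\bf intrinsic} if it satisfies the
following conditions:
\begin{itemize}
\item[(a)] $F_{G'}(uq) = F_G(q)$ for every signed permutation $u : \R^G \to \R^{G'}$
with $u L_G = L_{G'}$.
\item[(b)] $F_G = F_{G_1} \otimes F_{G_2}$ whenever the lines of~$G$ are divided into
two sets $G_1, G_2$ with $L_G = L_{G_1} \oplus L_{G_2}$.
\end{itemize}
\end{Def}
\noindent
In words, the value of a graph depends only on its integrand, and it factorizes
when the integral does.

\begin{Thm} \label{thm2}
A renormalization~$R$ is intrinsic if and only if there is an admissible
regularization with $\lim_n I_G(D_n) = R_G$ for all scalar graphs~$G$. In particular,
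such a regularization exists for dimensional regularization with minimal subtraction.
\end{Thm}

Finally we consider real cutoffs. Let $d=4$ and $\Delta=(k^2+m^2)^{-1}$. A
\emph{$\phi^4$ graph} is a scalar graph whose vertices have valence at most four
and which has no vacuum component (a component in which all valences equal four).
A connected $\phi^4$ graph with~$V$ vertices has $4V - 2|G| \geq 2$ external legs,
and $\omega(G)$ is four minus this number. If there are two legs, we call~$G$ a
\emph{two-point graph}.

\begin{Thm} \label{thm3}
There is a real, radial, admissible regularization with the following properties:
\begin{itemize}
\item[(1)] $I_G(D_n)(0)=0$ for every two-point graph with $|G| \leq n$.
\item[(2)] $I_G(D_n)(p) = O\big( (\log n)^{|G|} \big)$ for every $\phi^4$ graph,
locally uniformly in~$p$.
\end{itemize}
On the other hand, for every real admissible regularization the one-loop
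four-point graph diverges at $p=0$.
\end{Thm}

\section{Estimates from the Flow Equation} \label{sec3}
In this section we show that the limit of the Feynman integrals is controlled by
their Taylor polynomials. We use Polchinski's method~\cite{P}, as simplified by
Keller, Kopper and Salmhofer~\cite{KKS}. We give the proof because we need it for
individual graphs and for general cutoffs.

We remove the low momenta by the functions
\[ \theta_s(k) \;=\; \begin{cases} 1 - s\, \chi(k) & \text{if $0 \leq s \leq 1$} \\
1 - \chi(k/s) & \text{if $s \geq 1$} \end{cases} \]
and set $\sigma = \max(1,s)$. For two pairs $(D,c)$ and $(D',c')$ with
$D, D' \in C^\infty_0$, we write
\[ J^s_G \;=\; J_G(\theta_s D, c) \:, \qquad J'^{\,s}_G \;=\; J_G(\theta_s D', c') \:. \]

\begin{Prp} \label{prpflow}
For every graph~$G$ and multi-index~$\alpha$ there is an integer~$r$ with the
following property. Suppose that
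\begin{itemize}
\item[(i)] $\|D\|_r, \|D'\|_r \leq B$, and $D=D'$ for $|k| \leq n$, where $n \geq 2$;
\item[(ii)] for every nonempty $H \subset G$, the coefficients of $T_H J^0_H$ and
$T_H J'^{\,0}_H$ are bounded by~$B$, and they differ by at most~$\kappa$.
\end{itemize}
Then for all $s \geq 0$, $K \geq 1$ and $|p| \leq K \sigma$,
\begin{equation} \label{diff}
\big| \partial^\alpha (J^s_G - J'^{\,s}_G)(p) \big| \;\leq\;
C\, \big( \kappa + n^{-1/4} \big)\; \sigma^{\omega(G) - |\alpha| + 3/4} \:,
\end{equation}
where~$C$ depends only on~$G$, $\alpha$, $B$ and~$K$.
\end{Prp}

\begin{proof}
All estimates below are for $|p| \leq K \sigma$ with~$K$ arbitrary, and~$\lesssim$
allows constants depending on~$G$, $\alpha$, $B$ and~$K$. Only derivatives up to the
order $\max\big( |\alpha|,\, \max_{H \subset G} \omega(H)+1 \big)$ occur, and we take
this number for~$r$. We write $\omega = \omega(G)$.

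We begin with an integration rule. Suppose that $F^s(p)$ is a polynomial of degree
at most~$\omega$ for large~$s$ (zero if $\omega<0$), that the coefficients of
$T_G F^0$ are $\lesssim \lambda$, and that $0<\gamma<1$. Then, with~$\alpha$
ranging over all $|\alpha| \leq r$,
\begin{equation} \label{rule}
|\partial_s \partial^\alpha F^s| \lesssim \lambda\, \sigma^{\omega-|\alpha|-1+\gamma}
\qquad \Longrightarrow \qquad
|\partial^\alpha F^s| \lesssim \lambda\, \sigma^{\omega-|\alpha|+\gamma} \:.
\end{equation}
Indeed, if $|\alpha|>\omega$ we integrate from~$s$ to infinity. If
$|\alpha| \leq \omega$, we integrate from~$0$ to~$s$ at $p=0$. We then pass to
general~$p$ by the mean value inequality, using downward induction on~$|\alpha|$.

Differentiating the definition of~$J^s_G$ gives the flow equation
\begin{equation} \label{flow}
\partial_s J^s_G \;=\; \sum_{e \in G} \big\la \dot{\theta}_s D,\;
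J^s_{G \setminus e} \big\ra_{G/(G \setminus e)} \qquad (s \neq 1) \:.
\end{equation}
The function $\dot{\theta}_s D_e$ is supported in $|k| \leq 2 \sigma$, and for $s>1$
it vanishes for $|k| \leq s$. Hence
\begin{equation} \label{line}
|\partial^\alpha (\dot{\theta}_s D_e)| \;\lesssim\; \sigma^{\delta_e - 1 - |\alpha|} \:.
\end{equation}
If~$e$ is not a bridge, the summand in~\eqref{flow} is an integral over~$k_e$, and
$\omega = \omega(G \setminus e) + \delta_e + d$. If~$e$ is a bridge, then~$k_e$ is a
linear function of~$p$, there is no integral, and
$\omega = \omega(G \setminus e) + \delta_e$. In both cases $J^s_{G \setminus e}$ is
evaluated at momenta $\lesssim \sigma$.

We claim that
\begin{equation} \label{apriori}
|\partial^\alpha J^s_G| \;\lesssim\; \sigma^{\omega-|\alpha|+1/2} \:, \qquad
|\partial_s \partial^\alpha J^s_G| \;\lesssim\; \sigma^{\omega-|\alpha|-1/2} \:,
\end{equation}
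and likewise for~$J'$. This is clear for the empty graph. By~\eqref{flow}
and~\eqref{line}, the first bound for the graphs $G \setminus e$ implies the second
for~$G$. Since $J^s_G = c_G$ for large~$s$, the rule~\eqref{rule} with $\gamma=1/2$
then gives the first bound for~$G$.

We prove~\eqref{diff} by the same induction. Set $F^s = J^s_G - J'^{\,s}_G$ and
$\lambda = \kappa + n^{-1/4}$. We must verify that
\[ |\partial_s \partial^\alpha F^s| \;\lesssim\; \lambda\, \sigma^{\omega-|\alpha|-1/4} \:. \]
For $s \geq n/2$ this follows from~\eqref{apriori}. For $s \leq n/2$ we have
$\dot{\theta}_s D = \dot{\theta}_s D'$, so it follows from~\eqref{flow}, \eqref{line}
and the induction hypothesis. Now apply~\eqref{rule} with $\gamma=3/4$.
\end{proof}

\section{The Effect of a Single Pulse} \label{sec4}
In view of Proposition~\ref{prpflow}, our task is to make the moments vanish. We
explain the mechanism for the one-loop graphs of $\phi^4$ theory in four dimensions.
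Here the moments are the tadpole $\int D$ and the bubble $\int D^2$. We add to~$D$
a \emph{pulse} $t f^M$ with~$M$ large. The tadpole changes by $t M^2 \int f$, so it
can be cancelled with a very small amplitude~$t$. The bubble changes by
$t^2 \int f^2 + o(1)$. To cancel it we need many small pulses on different scales,
with $t^2 \int f^2 < 0$. Each of these would create a large tadpole, unless we choose
$\int f = 0$.

In general, we cancel the moments in the order of the number of lines, using only
pulses whose own earlier moments vanish. The next lemma shows that such a pulse
acts additively up to that number of lines.

We fix~$n$ and let~$\G_n$ be the finite set of nonempty graphs with at most~$n$
lines and with all $|\beta_e| \leq n$. To keep the low momenta unchanged, we use the
truncated pulses
\[ \tilde{f}^M \;=\; (1-\chi_n)\, f^M \;\in\; \T \:. \]
Since $\delta_a \leq -1$, we have $f^M \to 0$ with all derivatives on every fixed ball
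as $M \to \infty$. For the same reason,
\[ N(f) \;:=\; \sup_{M \geq 1} \|\tilde{f}^M\|_n \;<\; \infty \:. \]

\begin{Lemma} {\bf (separation of scales)} \label{lemsep}
Let $f \in \T$ and suppose that $T_H\, I_H(f)=0$ for all $H \in \G_n$ with $|H|<j$.
Then for every $G \in \G_n$ with $|G| \leq j$,
\[ I_G(U + t \tilde{f}^M) - I_G(U) - I_G(t f^M) \;\longrightarrow\; 0
\qquad \text{as $M \to \infty$} \:. \]
The convergence is uniform for $|t| \leq 1$ and for~$U$ in a compact subset of a
finite-dimensional subspace of~$\T$.
\end{Lemma}

\begin{proof}
We write $U + t \tilde{f}^M = U_M + t f^M$ with $U_M = U - t \chi_n f^M$. The
functions~$U_M$ have a common compact support, and $U_M - U \to 0$ with all derivatives.
In particular, $I_G(U_M) - I_G(U) \to 0$. By~\eqref{split}, it remains to consider
\[ \la U_M,\, I_H(t f^M) \ra_{G/H} \qquad \text{for $\emptyset \neq H \subsetneq G$} \:. \]
For bounded~$p$, this involves $I_H(t f^M)$ only on a fixed compact set. As $|H|<j$,
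the Taylor polynomial of $I_H(f)$ of order~$\omega(H)$ vanishes. Therefore~\eqref{scal}
shows that $I_H(t f^M)$ and its derivatives are $O(1/M)$ on compact sets.
\end{proof}

\section{Construction of the Tails} \label{sec5}
We now solve the moment equations exactly. Lemma~\ref{lemsep} makes them triangular
up to small errors, and the errors are removed by a fixed point argument. The
reduction of a system of forms to diagonal ones, by means of common zeros of forms of
lower degree, is familiar from the work of Brauer~\cite{Br} and Birch~\cite{Bi}.

\begin{Prp} \label{prptail}
For every $W \in \T$ and every~$n$ there is a function $\tau \in \T$ which vanishes for
$|k| \leq n$ and satisfies $\|\tau\|_n < 1/n$, such that
\[ T_G\, I_G(W+\tau) \;=\; 0 \qquad \text{for all $G \in \G_n$} \:. \]
\end{Prp}

\begin{proof}
To the moment $\partial^\alpha I_G(\,\cdot\,)(0)$, where $G \in \G_n$ and
$|\alpha| \leq \omega(G)$, we assign the degree $j=|G|$ and the weight
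$w = \omega(G) - |\alpha| \geq 0$. We collect the moments of equal degree and weight
into vectors $\Phi_1, \ldots, \Phi_h$, ordered by non-decreasing degree.
By~\eqref{scal},
\begin{equation} \label{hom}
\Phi_b(t f^M) \;=\; t^{j_b} M^{w_b}\, \Phi_b(f) \:.
\end{equation}
We set
\[ Z_b \;=\; \{ f \in \T \,:\, \Phi_1(f) = \cdots = \Phi_{b-1}(f) = 0 \} \:, \qquad
V_b \;=\; \operatorname{span} \Phi_b(Z_b) \:, \]
and we choose a linear projection~$\pi_b$ onto~$V_b$. It suffices to achieve
\begin{equation} \label{goal}
\pi_b\, \Phi_b(W+\tau) \;=\; 0 \qquad \text{for $b=1, \ldots, h$} \:.
\end{equation}
Indeed, suppose that $W+\tau \in Z_b$, as is trivially the case for $b=1$. Then
$\Phi_b(W+\tau)$ lies in~$V_b$, so it vanishes by~\eqref{goal}, and we can proceed to
$b+1$. This is why we need not know the relations among the moments.

By induction on~$b$ we construct closed balls $B_b \subset V_b$, centered at the
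origin and of radius $\rho_b>0$, and continuous maps~$\tau^b$ from
$B_1 \times \cdots \times B_b$ to a finite-dimensional subspace of~$\T$. For every
$v=(v_1, \ldots, v_b)$ we require that $\tau^b(v)$ vanishes for $|k| \leq n$ and that
\begin{equation} \label{ind}
\|\tau^b(v)\|_n < \frac{1}{n} \:, \qquad
\big| \pi_a\, \Phi_a\big(W + \tau^b(v)\big) - v_a \big| < \rho_a
\quad \text{for all $a \leq b$} \:.
\end{equation}
We start with $\tau^0=0$. Suppose that $\tau^{b-1}$ is given. We write $j=j_b$,
$w=w_b$ and choose
\begin{equation} \label{rho}
\rho_b \;>\; \max_v \big| \pi_b\, \Phi_b\big(W + \tau^{b-1}(v)\big) \big| \:.
\end{equation}

We first find finitely many $f_i \in Z_b$ with $N(f_i) < 1/n$ and continuous
functions $t_i : B_b \to [0,1]$ such that
\begin{equation} \label{repr}
\sum_i t_i(v_b)^j\; \Phi_b(f_i) \;=\; v_b \qquad \text{for all $v_b \in B_b$} \:.
\end{equation}
By~\eqref{hom}, the set $\Phi_b(Z_b)$ is invariant under multiplication by complex
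numbers. It therefore contains a basis~$(e_\nu)$ of~$V_b$ as a real vector space.
Let~$\lambda$ be a bound for the coordinates~$v_b^\nu$ on~$B_b$. For a large
integer~$Q$, we obtain by scalar multiplication functions $f^\pm_\nu \in Z_b$ with
\[ \Phi_b(f^\pm_\nu) \;=\; \pm \frac{\lambda}{Q}\, e_\nu \qquad \text{and} \qquad
N(f^\pm_\nu) < \frac{1}{n} \:. \]
We list each~$f^\pm_\nu$ exactly~$Q$ times, with the coefficient
$\big( \max(\pm v_b^\nu, 0)/\lambda \big)^{1/j}$. This gives~\eqref{repr}.

Now we set
\begin{equation} \label{pulses}
\tau^b(v) \;=\; \tau^{b-1}(v_1, \ldots, v_{b-1})
\:+\: \sum_i t_i(v_b)\, M_i^{-w/j}\; \tilde{f}_i^{M_i} \:,
\end{equation}
where the scales $M_i \geq 1$ are chosen one after the other. When the $i^{\rm th}$
pulse is added, the sum of~$W$ and the earlier pulses ranges over a compact subset of
a finite-dimensional space. Moreover, all moments of~$f_i$ of degree less than~$j$
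vanish. Thus Lemma~\ref{lemsep} applies. Together with~\eqref{hom} and the condition
$f_i \in Z_b$, it shows that, as $M_i \to \infty$ and uniformly in~$v$,
\begin{itemize}
\item $\Phi_a$ changes by $o(1)$ for every $a<b$;
\item $\Phi_b$ changes by $t_i(v_b)^j\, \Phi_b(f_i) + o(1)$.
\end{itemize}
The new pulse has norm at most~$N(f_i)$, and it tends to zero with all derivatives on
a ball containing the supports of the earlier pulses. Hence the norm of the tail stays
below~$1/n$. The inequalities for~$\tau^{b-1}$ and the inequality~\eqref{rho} are
strict, and the parameter set is compact. Using~\eqref{repr}, we conclude
that~\eqref{ind} holds if each~$M_i$ is sufficiently large. This completes the induction.

By~\eqref{ind}, the continuous map
\[ v \;\longmapsto\; \Big( v_b - \pi_b\, \Phi_b\big(W + \tau^h(v)\big) \Big)_{b=1,\ldots,h} \]
sends the compact convex set $B_1 \times \cdots \times B_h$ to itself. By Brouwer's
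theorem it has a fixed point~$v$, and $\tau = \tau^h(v)$ satisfies~\eqref{goal}.
\end{proof}

\section{The Removal of the Cutoff} \label{sec6}
We can now prove our first theorem and its corollary.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Let~$\tau_n$ be the tail given by Proposition~\ref{prptail} for $W = \chi_n \Delta$.
Then $D_n = \chi_n \Delta + \tau_n$ is admissible. We fix~$G$. For large~$n$, all
nonempty subgraphs of~$G$ lie in~$\G_n$, so their moments vanish. Induction
in~\eqref{rec} shows that their counterterms vanish too. This proves~(1).

To prove~(2), we apply Proposition~\ref{prpflow} to~$D_n$ with the trivial
counterterms and to $\chi_{n'} \Delta$ with its BPHZ counterterms, where $n' \geq n$.
The two functions agree for $|k| \leq n$, and their norms $\|\cdot\|_r$ are bounded
uniformly for $n \geq r$. By~(1) and~\eqref{norm}, hypothesis~(ii) holds with
$\kappa=0$. Setting $s=0$, we obtain on compact sets
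\[ \Big| \partial^\alpha \Big( I_G(D_n) -
J_G\big(\chi_{n'} \Delta,\, c(\chi_{n'} \Delta)\big) \Big) \Big| \;\leq\; C\, n^{-1/4} \:. \]
Hence both sequences converge, and they have the same limit.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corqed}]
The line types are the matrix elements of the electron propagator, with $\delta=-1$,
and those of the photon propagator, with $\delta=-2$. We let~$\T$ be the space of pairs
$(f_1\, \ks + f_2,\; f_3\, \delta_{\nu \lambda})$ with radial
$f_1, f_2, f_3 \in C^\infty_0$. Theorem~\ref{thm1} gives propagators of the required
form for which every diagram converges to its BPHZ amplitude. A connected diagram with
$E_\psi$ external electron legs and $E_A$ external photon legs has
$\omega = 4 - \frac{3}{2} E_\psi - E_A$, so these are the usual subtractions at zero momentum.

It is a classical result that the BPHZ amplitudes of this model satisfy the Ward
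identities~\cite{LS}. That is, the generating functional of the one-particle
irreducible functions, minus the free action of the photon, is gauge invariant to all orders.
\end{proof}

\section{Going Beyond the BPHZ Scheme} \label{sec7}
In this section~$\T$ is the space of even functions, and all graphs are scalar.
The idea is to apply Proposition~\ref{prptail} to an arbitrary function~$W$, and then
to discard~$W$ and keep its tail. The tail alone imitates the counterterms of~$W$.

\begin{Lemma} \label{lemimit}
For every $W \in \T$ there are $\tau_n \in \T$, vanishing for $|k| \leq n$ and with
$\|\tau_n\|_n < 1/n$, such that $I_G(\tau_n) \to c_G(W)$ for every graph~$G$.
\end{Lemma}

\begin{proof}
We take~$\tau_n$ from Proposition~\ref{prptail} and fix $s \geq 1$ with
$\theta_s W = 0$. For $n \geq 2s$ we have $\theta_s \tau_n = \tau_n$. We apply
Proposition~\ref{prpflow}, with $\kappa=0$, to $W+\tau_n$ with the trivial counterterms
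and to~$W$ with the counterterms~$c(W)$. At our value of~$s$, the two functions
in~\eqref{diff} are $I_G(\tau_n)$ and $c_G(W)$.
\end{proof}

For even~$D$, the family $I(D)$ is intrinsic, because
\[ I_G(D)(q) \;=\; \int_{L_G \otimes \R^d}\; \prod_{e \in G} D(\ell_e + q_e)\; d\ell \:, \]
where the measure is normalized by the integer points of~$L_G$. Therefore
Lemma~\ref{lemimit} implies that $c(W)$ is intrinsic. We next show that there is no
further restriction on~$c(W)$.

For every subspace $L \subset \R^j$ there is a unique finest partition of the
coordinates along which~$L$ splits as a direct sum. We call its members the
\emph{parts} of~$L$. A graph is \emph{irreducible} if~$L_G$ has one part. An intrinsic
family is determined by its values on the irreducible graphs, and these are subject
only to condition~(a). Thus the intrinsic families of counterterms on graphs with at
most~$N$ lines are parametrized by the finite-dimensional vector space
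\[ X_N \;=\; \bigoplus_G X_G \:. \]
Here~$G$ runs through representatives of the irreducible graphs modulo the signed
permutations in~(a). The space~$X_G$ consists of the polynomials on~$P_G$ of degree
at most~$\omega(G)$ which are invariant under the group~$\Gamma_G$ of signed
permutations preserving~$L_G$.

\begin{Lemma} \label{lemdense}
The set $\{ c(W) : W \in \T \}$ is dense in~$X_N$.
\end{Lemma}

\begin{proof}
We choose linear coordinates~$x_i$ on~$X_N$, each belonging to one summand~$X_{G_i}$.
We shall show that the polynomials $W \mapsto x_i(c(W))$ are algebraically independent.
This suffices. Namely, the Zariski closures of the images of the finite-dimensional
subspaces of~$\T$ form a directed family of irreducible varieties. A member of maximal
dimension contains all the others, and so it equals~$X_N$. A dominant polynomial map
between complex vector spaces has dense image in the usual
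topology~\cite[Chapter~2]{M}.

We call a functional \emph{elementary} if it has the form
\[ W \;\longmapsto\; \int_{L \otimes \R^d} Q(\ell)\, \prod_{e=1}^j
\partial^{\alpha_e} W(\ell_e)\; d\ell \]
with $j \geq 1$, a subspace $L \subset \R^j$ and a polynomial~$Q$. By polarization, a
linear combination of elementary functionals of degree~$j$ can be written as
$K(W^{\otimes j})$ with a unique distribution~$K$ which is invariant under signed
permutations. This \emph{kernel} is a finite sum $K = \sum_L K_L$. Each~$K_L$ is a
combination of transversal derivatives of the Lebesgue measure~$\delta_L$ on
$L \otimes \R^d$, with coefficients polynomial on $L \otimes \R^d$.

The components~$K_L$ are unique. To see this, suppose that $\sum_L K_L=0$, and
let~$L$ be maximal under inclusion with $K_L \neq 0$. The other subspaces meet
$L \otimes \R^d$ in proper subspaces. Hence the polynomial coefficients of~$K_L$
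vanish on a dense set, a contradiction. We also note that a product of~$r$ elementary
functionals is a combination of elementary functionals, and that its kernel involves
only subspaces with at least~$r$ parts.

Separating the term $H = \emptyset$ in~\eqref{rec}, we obtain by induction
\begin{equation} \label{lead}
x_i(c(W)) \;=\; -F_i(W) \:+\: \text{(products of at least two elementary functionals)} \:,
\end{equation}
where $F_i(W) = x_i\big( T_{G_i} I_{G_i}(W) \big)$. The kernel~$K_i$ of~$F_i$ involves
only signed permutations of~$L_{G_i}$, and these have one part.

The~$K_i$ are linearly independent. Indeed, different summands of~$X_N$ involve
different subspaces. A nonzero linear form on a single summand~$X_G$ is given by a
nonzero $\Gamma_G$-invariant differential operator~$\mathcal{D}$ on~$P_G$ with constant
coefficients, evaluated at the origin. The $L_G$-component of the corresponding kernel
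is a positive multiple of $\mathcal{D}^t \delta_{L_G}$, which is not zero.

Now suppose that a nonzero polynomial in the $x_i(c(W))$ vanishes for all~$W$. Let
$\sum p_{i_1 \cdots i_r}\, x_{i_1} \cdots x_{i_r}$ be its homogeneous part of lowest
degree, with symmetric coefficients. Taking $W=0$ shows that $r \geq 1$. We choose a
nonzero coefficient and denote the numbers of lines of the corresponding graphs by
$j_1, \ldots, j_r$. We divide $j=j_1+\cdots+j_r$ coordinates into sets of these sizes.
In the kernel of degree~$j$ of our relation, we collect the components~$K_L$ for which
the parts of~$L$ are exactly these sets. By~\eqref{lead}, their sum is a nonzero multiple of
\[ \sum_{|G_{i_1}|=j_1,\, \ldots,\, |G_{i_r}|=j_r} p_{i_1 \cdots i_r}\;
K_{i_1} \otimes \cdots \otimes K_{i_r} \:. \]
This sum must vanish, which contradicts the linear independence of the~$K_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
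The families $I(D_n)$ are intrinsic, and hence so is their limit. Conversely, let
$R = \lim_n J(W_n, c_n)$ be intrinsic, where $W_n = \chi_n \Delta$.

We first replace the~$c_n$ by intrinsic families~$c'_n$. For irreducible~$G$ we set,
by induction on~$|G|$,
\[ c'_{n,G} \;=\; T_G \Big( R_G - \sum_{H \subsetneq G} \la W_n, c'_{n,H} \ra_{G/H} \Big) \:. \]
For the other graphs we define $c'_{n,G}$ as the product over the parts. We have
$L_H = L_G \cap \R^H$ and
\[ \la W_n, F \ra_{G/H}(q) \;=\; \int_{(L_G/L_H) \otimes \R^d}\;
\prod_{e \in G \setminus H} W_n(\ell_e+q_e)\; F\big( (\ell+q)|_H \big)\; d\ell \:. \]
This formula involves only the cycle spaces, and it factorizes over direct sums.
Therefore $c'_n$ and $J(W_n, c'_n)$ are intrinsic.

By induction on~$|G|$, we also have $J_G(W_n, c'_n) \to R_G$. If~$G$ is not
irreducible, this follows from~(b). If~$G$ is irreducible, then
$T_H J_H(W_n, c'_n) \to T_H R_H$ for every $H \subset G$, by the induction hypothesis
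and the definition of $c'_{n,G}$. Thus Proposition~\ref{prpflow} applies to
$(W_n, c'_n)$ and $(W_n, c_n)$ with $\kappa \to 0$.

Now fix~$n$. By Lemmas~\ref{lemimit} and~\ref{lemdense}, there are tails~$\tau$ as in
Definition~\ref{defadm} for which $I_H(\tau)$ is arbitrarily close to $c'_{n,H}$,
simultaneously for all~$H$ with $|H| \leq n$. By~\eqref{split},
\[ I_G(W_n + \tau) - J_G(W_n, c'_n) \;=\;
\sum_{H \subset G} \big\la W_n,\; I_H(\tau) - c'_{n,H} \big\ra_{G/H} \:. \]
We choose $\tau=\tau_n$ such that this difference and its derivatives up to order~$n$
are smaller than~$1/n$ for $|p| \leq n$ and $|G| \leq n$. Then
$I_G(W_n+\tau_n) \to R_G$.

It remains to see that minimal subtraction is an intrinsic renormalization. We use
two classical facts (see~\cite{BM, CK, C}). First, the minimally subtracted amplitudes
of massive graphs differ from the BPHZ amplitudes by a finite renormalization. This
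means that they are sums of BPHZ amplitudes of graphs~$G/H$, in which each
component~$\gamma$ of~$H$ is replaced by a polynomial vertex of degree at
most~$\omega(\gamma)$. Writing these BPHZ amplitudes as limits of subtracted
integrals, we obtain a renormalization in our sense. Second, the minimally
subtracted amplitude of a union of two graphs with at most one common vertex is the
product of their amplitudes. Since the parts of~$L_G$ are the blocks of~$G$, this
is condition~(b). Condition~(a) holds because the dimensionally regularized integrals,
and hence the recursively subtracted pole parts, depend only on the cycle spaces.
\end{proof}

\section{Real Cutoffs} \label{sec8}
Complex numbers entered Section~\ref{sec5} only when we reversed the sign of a
moment. For moments of odd degree this can be done by $f \mapsto -f$. In $\phi^4$
theory, the power divergences all come from moments of odd degree.

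\begin{proof}[Proof of Theorem~\ref{thm3}]
We repeat the proof of Proposition~\ref{prptail} with $W=\chi_n \Delta$, in the real
vector space of real radial functions. We use only the moments $I_G(\,\cdot\,)(0)$ of
the two-point graphs with $|G| \leq n$. They have weight $w=2$ and odd degree
$j = 2V-1$. Thus $\Phi_b(Z_b)$ is invariant under multiplication by real numbers,
and~\eqref{repr} is obtained as before.

We need a substitute for Lemma~\ref{lemsep}, because the moments of weight zero no
longer vanish. Let $f \in Z_b$, and let~$H$ be a nonempty proper subgraph of a
two-point graph with at most~$j$ lines. A component~$\gamma$ of~$H$ either has
$\omega(\gamma) \leq 0$, or it is a two-point graph with fewer than~$j$ lines. In the
second case $I_\gamma(f)$ is even and vanishes at the origin. In both cases~\eqref{scal}
shows that $I_\gamma(f^M)$ stays bounded on compact sets, with all derivatives. The
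amplitudes in~\eqref{pulses} satisfy $|t| \leq M^{-2/j}$, and so $I_H(t f^M) \to 0$.
This is all that was used in the proof of Lemma~\ref{lemsep}. The fixed point
argument now gives~(1).

To prove~(2), we fix a $\phi^4$ graph and a sufficiently large order~$r$ of derivatives,
and we take $n \geq r$ larger than the number of lines. Let $a(s)$ be the smallest
number such that
\[ |\partial^\alpha (\dot{\theta}_s D_n)| \;\leq\; a(s)\, \sigma^{-3-|\alpha|}
\quad \text{for $|\alpha| \leq r$} \:, \qquad \text{and set} \quad
\mathcal{A} \;=\; \int_0^\infty a(s)\, \frac{ds}{\sigma} \:. \]
The function $\chi_n \Delta$ contributes $O(\log n)$ to~$\mathcal{A}$. A pulse
$t \tilde{f}^M$ contributes at most $C\, |t|\, (\sigma/M)^2$ to~$a(s)$ for $s \leq CM$,
and nothing for larger~$s$; here~$C$ depends on~$f$ and~$n$, but not on~$M$. Since
$|t| \leq M^{-2/j}$, we can choose the scales in~\eqref{pulses} so large that the whole
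tail contributes at most one to~$\mathcal{A}$, for every $r \leq n$. Hence
$\mathcal{A} = O(\log n)$.

We claim that, for $|p| \leq K \sigma$ and every subgraph~$G$ of the given graph,
\[ |\partial^\alpha I_G(\theta_s D_n)(p)| \;\lesssim\;
\mathcal{A}^{|G|}\, \sigma^{\omega(G)-|\alpha|} \:. \]
By induction and~\eqref{flow}, the $s$-derivative of $\partial^\alpha I_G(\theta_s D_n)$ is
$\lesssim a(s)\, \mathcal{A}^{|G|-1}\, \sigma^{\omega(G)-|\alpha|-1}$. If
$|\alpha| \geq \omega(G)$, we integrate from infinity, where the integral vanishes.
If $|\alpha| < \omega(G)$, then $\partial^\alpha I_G(D_n)(0)=0$, because by~(1) each
two-point component vanishes to second order. We then integrate from $s=0$ at $p=0$
and use the mean value inequality as in~\eqref{rule}. This proves the claim, and
$s=0$ gives~(2).

Finally, for any real admissible regularization, the one-loop four-point graph at
$p=0$ is a positive multiple of
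\[ \int D_n(k)\, D_n(-k)\; d^4k \;=\; \int D_n(k)^2\; d^4k \;\geq\;
\int_{|k| \leq n} \frac{d^4k}{(k^2+m^2)^2} \:, \]
where we used that the propagator of a real scalar field is even. The right side
tends to infinity.
\end{proof}

\section{General Remarks} \label{sec9}
Our cutoffs have some unusual features. We conclude by explaining to what extent
these are necessary, and what remains open.

\begin{Remark}[the length of the tails]
In four dimensions, a fixed compactly supported profile~$\eta$ with $\eta(0)=1$ gives
\[ \int \frac{\eta(k/n)^2}{(k^2+m^2)^2}\; d^4k \;=\; 2 \pi^2 \log n + O(1) \:, \]
even if~$\eta$ is complex. Thus the profile in Theorem~\ref{thm1} has to depend on~$n$.
Moreover, a small tail has to be very long. Suppose that the scalar propagator~$D_n$ is
even and supported in $|k| \leq \Lambda_n$. The condition $\int D_n^2=0$ implies that
$\|\tau_n\|_{L^2} \geq (\sqrt{2}-1)\, \|\chi_n \Delta\|_{L^2}$, and therefore
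$\log \Lambda_n \gtrsim n^2 \log n$. Our construction gives no upper bound
for~$\Lambda_n$. It is an existence proof and not a method of computation.
\end{Remark}

\begin{Remark}[the two cutoff functions of the electron]
Corollary~\ref{corqed} fails if the electron propagator is multiplied by a single,
uniformly bounded radial function~$\eta_n$. For a constant potential~$A$, the
one-loop term of fourth order in~$A$ is then a nonzero multiple of
\[ \int \eta_n(k)^4\; (A \cdot \nabla_k)^4 \log(k^2+m^2)\; d^4k \:. \]
The angular average of the last factor is a nonzero multiple of~$|A|^4$ times
\[ (\nabla_k^2)^2 \log(k^2+m^2) \;=\; -\frac{96\, m^4}{(k^2+m^2)^4} \:. \]
By dominated convergence the integral has a nonzero limit, whereas the Ward identity
requires it to vanish. In our construction the tail of the scalar part is small
compared to the full propagator, but~$\eta^2_n$ itself need not be bounded. The need
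for different regulators for different tensor structures appears at one loop
in~\cite{PS1, PS2}.
\end{Remark}

\begin{Remark}[open questions]
Our results concern each order of Euclidean perturbation theory with massive
propagators; we make no claim about the sum of the series. For non-abelian gauge
theories with massive propagators, Theorem~\ref{thm1} gives convergence, but the BPHZ
amplitudes will in general violate the Slavnov--Taylor identities. We have not shown
that tails can supply the finite counterterms which restore them. We also do not know
whether the cutoffs in Theorem~\ref{thm2} can be chosen radial, or whether those in
Theorem~\ref{thm3} can be chosen with a fixed profile.
\end{Remark}

\end{document}
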